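\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\va}{\varsigma}
\newcommand{\de}{\mathsf e}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Canonical bases and $\imath$Schur dualities: short proofs]
{Short proofs for canonical bases of $q$-Brauer algebras and $\imath$Schur dualities}
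\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Shen constructed canonical bases of Wenzl's $q$-Brauer algebra and put this algebra in duality with the $\imath$quantum groups of types AI and AII. We give short proofs of these theorems in full. The canonical bases are obtained directly from the defining relations. The two dualities are proved by a single argument, in which the centralizer is found first and the relations are then read off from it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur duality describes the endomorphisms of a tensor power of $\C^N$ that commute with $GL_N$, and Brauer \cite{Br37} found the corresponding description for the orthogonal and symplectic groups. In Jimbo's quantization \cite{Jim86} of Schur duality the symmetric group gives way to its Hecke algebra, which carries the Kazhdan--Lusztig basis \cite{KL79}.

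Deformations of the Brauer algebra built around this Hecke algebra were introduced by Molev \cite{Mo03} and Wenzl \cite{We12}. Wenzl computed the dimension of his $q$-Brauer algebra $\B_n(q,z)$, and Nguyen \cite{N14} gave it a standard basis indexed by Brauer diagrams. Its partners in duality are two of Letzter's coideal subalgebras \cite{Let99,Ko14}, the $\imath$quantum groups of types AI and AII. Commuting actions appear in \cite{Mo03} for type AI and in \cite{ST19} for both types.

Cui and Shen \cite{CS22} defined a bar involution on $\B_n(q,z)$ and proved that canonical and dual canonical bases exist. They also wrote down both actions on tensor space for arbitrary parameters and obtained the double centralizer property. Their construction of the bases draws on a list of identities for certain elements $e_{(k)}$ and on normal forms for diagrams, taken from the work of Wenzl and Nguyen. It adds two computations for the bar involution. Their actions are checked on basis vectors, separately in each type and with many cases.

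Since then the dualities have been extended to the super setting by Shen and Wang \cite{SW24}. Salmasian, Savage and Shen \cite{SSS25} have lifted the bar involution to the $\imath$quantum Brauer category, for which they prove fullness and basis theorems, the latter through an equivalence with a skein category. The structure and semisimplicity of $\B_n(q,z)$ are studied further in \cite{RSS22,GW26}. Closely related Hecke modules and their canonical bases occur in the theory of quasiparabolic sets \cite{RV10,Ma14}.

In this paper we reprove the main results of \cite{CS22}, namely Theorems 3.10, 3.11, 4.6 and 5.4 there, together with the actions to which they refer. They are Theorems~\ref{thm:CB} and~\ref{thm:duality} below. Three arguments replace the computations.

First, for two anti-involutions $\phi$ we have $\phi(e_{(k)})e_{(k)}=\delta^ke_{(k)}$, where $\delta$ is the loop parameter. Just as $p^*p=p$ forces an operator $p$ to be self-adjoint, this forces $\phi(e_{(k)})=e_{(k)}$, and bar invariance follows. Second, one sorting procedure shows that all shortest expressions for a diagram give the same element, and that the bar involution is triangular. No formula for the length of a diagram is needed, and the theorems of Wenzl and Nguyen on the basis follow with little more work. Third, we determine the centralizer of the $\imath$quantum group before we know that the $q$-Brauer algebra acts. The one difficult relation then reduces to the vanishing of a single matrix entry and to the fact that $(12)(34)$ fixes each of the three matchings of four points.

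The proofs assume no result about $q$-Brauer algebras. Beyond elementary facts on Hecke algebras, they use that Jimbo's two actions commute, that an $\imath$quantum group is a coideal, and classical invariant theory. The elements $X_i$ below and the relations used for sorting are due to Wenzl and Nguyen, and Wenzl already used these relations for a one-sided spanning argument \cite[\S1]{We12}. Sorted coset representatives are familiar for Brauer algebras; see \cite[\S3]{RSS22}. The passage from triangularity to a canonical basis is Lusztig's lemma. The comparison of centralizers with those at $q=1$ is the usual deformation argument, as in \cite{BW18,CS22}.

We fix notation in \S\ref{sec:Brauer} and construct the canonical bases in \S\ref{sec:bar}. In \S\ref{sec:iQG} the two $\imath$quantum groups are brought to a common form, and in \S\ref{sec:duality} the dualities are proved.

\section{$q$-Brauer algebras}\label{sec:Brauer}

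\subsection{Brauer diagrams}
Fix $n\ge2$. A \emph{diagram} is a perfect matching of the top vertices $1,\dots,n$ and the bottom vertices $1',\dots,n'$. Diagrams are multiplied by stacking, and $w\in\Sn_n$ is the diagram with edges $\{w(j),j'\}$. For $0\le k\le n/2$, let $I_{k,n}$ be the set of diagrams with $k$ edges inside each row, and put $I_n=\bigsqcup_kI_{k,n}$.

Let $\de_k$ be the diagram with edges $\{2i-1,2i\}$ and $\{(2i-1)',(2i)'\}$ for $i\le k$, and $\{j,j'\}$ for $j>2k$. For fixed $k$, a pair $(u,w)\in\Sn_n\times\Sn_n$ \emph{represents} the diagram $u\,\de_k\,w^{-1}$, whose edges are
\begin{equation}\label{eq:edges}
\{u(2i-1),u(2i)\},\quad \{w(2i-1)',w(2i)'\}\quad(i\le k),\qquad \{u(j),w(j)'\}\quad(j>2k).
\end{equation}
The \emph{length} of the pair is $\ell(u)+\ell(w)$. Wenzl's length $\ell(d)$ of $d\in I_{k,n}$ is the least length of a pair representing $d$.

\subsection{$q$-Brauer algebras}
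Put $\A=\Z[q,q^{-1}]$, $\xi=q-q^{-1}$ and $\delta=(z-z^{-1})/\xi$.

\begin{definition}[\cite{We12}, normalized as in \cite{CS22}]
The algebra $\B=\B_n(q,z)$ over $\Q(q,z)$ has generators $H_1,\dots,H_{n-1},e$ and relations
\begin{align*}
&\text{(Q1)}\ \ (H_i-q)(H_i+q^{-1})=0, &&\text{(Q5)}\ \ H_1e=eH_1=qe,\\
&\text{(Q2)}\ \ H_iH_{i+1}H_i=H_{i+1}H_iH_{i+1}, &&\text{(Q6)}\ \ eH_2e=ze,\\
&\text{(Q3)}\ \ H_iH_j=H_jH_i\quad(|i-j|>1), &&\text{(Q7)}\ \ H_ie=eH_i\quad(i>2),\\
&\text{(Q4)}\ \ e^2=\delta e, &&\text{(Q8)}\ \ XeXe=eXe=eXeX,
\end{align*}
where $X=H_2H_3H_1^{-1}H_2^{-1}$. A relation involving some $H_i$ with $i\ge n$ is omitted.
\end{definition}

Let $s_i=(i,i+1)$, and let $H_w$ be the product of the $H_i$ along a reduced word for $w$. A product of $r$ of the $H_i$ along a word that is not reduced is an $\A$-combination of elements $H_y$ with $\ell(y)<r$. Since $H_i^{-1}=H_i-\xi$, inverting some of the factors of $H_w$ changes it by an $\A$-combination of elements $H_y$ with $\ell(y)<\ell(w)$.

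Put $X_i=H_{2i}H_{2i+1}H_{2i-1}^{-1}H_{2i}^{-1}$, so that $X_1=X$. By (Q3),
\[
P_k:=(H_2H_3\cdots H_{2k+1})(H_1^{-1}H_2^{-1}\cdots H_{2k}^{-1})=X_1X_2\cdots X_k .
\]
By the braid relations, moving a generator leftwards through either bracket raises its index by one. Thus
\begin{equation}\label{eq:shift}
H_{j+2}P_k=P_kH_j\quad(1\le j<2k);\qquad\text{in particular } H_3X=XH_1.
\end{equation}
Wenzl's elements $e_{(k)}$ are defined by $e_{(0)}=1$ and $e_{(k+1)}=eP_ke_{(k)}$, with $P_0=1$. So $e_{(k)}$ is a word in $e,X_1,\dots,X_{k-1}$ containing $e$ exactly $k$ times. It commutes with $H_j$ for $j>2k$.

We call the four elements $H_{2i}^{\alpha}(H_{2i+1}H_{2i-1}^{-1})^{\beta}H_{2i}^{-\alpha}$, with $\alpha,\beta\in\{\pm1\}$, the \emph{variants} of $X_i$.

\begin{lemma}\label{lem:variants}
Let $y\in\B$ satisfy $H_{2i-1}y=H_{2i+1}y$, and let $X'$ be any variant of $X_i$. Then
\[
X'y=y\iff H_{2i-1}H_{2i}\,y=H_{2i+1}H_{2i}\,y .
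\]
The same holds with all products reversed.
\end{lemma}

\begin{proof}
The equation $X'y=y$ says that $H_{2i+1}-H_{2i-1}$ kills $H_{2i}^{-\alpha}y$. As it kills $y$, and $H_{2i}-H_{2i}^{-1}$ is a scalar, the sign $\alpha$ is irrelevant. The reversed statement has the same proof.
\end{proof}

\section{The bar involution and canonical bases}\label{sec:bar}

\subsection{Two involutions}

\begin{lemma}\label{lem:bar}
There is a $\Q(q,z)$-linear anti-involution $\jmath$ of $\B$ fixing $e$ and every $H_i$. There is a $\Q$-algebra involution of $\B$ with $\overline q=q^{-1}$, $\overline z=z^{-1}$, $\overline{H_i}=H_i^{-1}$ and $\overline e=e$. The two maps commute.
\end{lemma}

\begin{proof}
Both maps are well defined, involutive and commuting on the algebra presented by (Q1)--(Q7); for (Q6), note that $eH_2^{-1}e=(z-\xi\delta)e=z^{-1}e$. We claim that both fix $f=eXe$ in that algebra. The element $Y=H_3H_1^{-1}$ commutes with $e$, and
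\[
X=H_2YH_2^{-1},\qquad \jmath(X)=H_2^{-1}YH_2,\qquad \overline X=H_2^{-1}Y^{-1}H_2 .
\]
Since $Y-Y^{-1}=\xi(H_1-H_3)$, we get
\[
X-\jmath(X)=\xi\,(YH_2-H_2Y),\qquad \jmath(X)-\overline X=\xi\,(H_1H_2H_1^{-1}-H_3H_2H_3^{-1}).
\]
Both right sides vanish when multiplied by $e$ on each side, because $eH_2e=ze$ and $H_1,H_3$ commute with $e$. This proves the claim.

By \eqref{eq:shift} we have $H_1f=H_3f=qf$, and applying $\jmath$ gives $fH_1=fH_3=qf$. By (Q8) and Lemma~\ref{lem:variants}, every variant of $X$ fixes $f$ from both sides in $\B$. As $\jmath(X)$ and $\overline X$ are variants, both maps respect (Q8).
\end{proof}

\begin{lemma}\label{lem:ek}
For $0\le k\le n/2$ we have
\begin{enumerate}
\item $H_{2i-1}e_{(k)}=qe_{(k)}$ for $1\le i\le k$;
\item $X_ie_{(k)}=e_{(k)}$ and $H_{2i-1}H_{2i}e_{(k)}=H_{2i+1}H_{2i}e_{(k)}$ for $1\le i<k$;
\item $\jmath(e_{(k)})=e_{(k)}=\overline{e_{(k)}}$.
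\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_{(k)}\in e\B$ for $k\ge1$. Since $e$ commutes with $X_2,X_3,\dots$, we also have $e_{(k)}\in eXe\B$ for $k\ge2$. This gives (1) and the first equation of (2) when $i=1$. The cases $i>1$ follow by induction on $k$, since $H_{j+2}\,eP_{k-1}=eP_{k-1}H_j$ for $1\le j<2k-2$. Lemma~\ref{lem:variants} now gives the second equation of (2), and shows that all variants of $X_1,\dots,X_{k-1}$ fix $e_{(k)}$ from the left.

Let $\phi$ be either of the anti-involutions $\jmath$ and $x\mapsto\jmath(\overline x)$. Then $\phi(e_{(k)})$ is a word in these variants and $k$ letters $e$, and each letter $e$ multiplies $e_{(k)}$ by $\delta$. Hence
\[
\phi(e_{(k)})\,e_{(k)}=\delta^ke_{(k)} .
\]
The left side and the nonzero scalar $\delta$ are fixed by $\phi$. So $e_{(k)}$ is fixed by both choices of $\phi$, which is (3).
\end{proof}

\subsection{The standard basis}
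Fix $k$ and write $[u,w]=H_ue_{(k)}H_{w^{-1}}$. Note that $\jmath[u,w]=[w,u]$. Call $(u,w)$ \emph{sorted} if
\begin{enumerate}
\item[(a)] $u(2i-1)<u(2i)$ and $w(2i-1)<w(2i)$ for $1\le i\le k$;
\item[(b)] $u(2i-1)<u(2i+1)$ and $w(2i-1)<w(2i+1)$ for $1\le i<k$;
\item[(c)] $u(j)<u(j+1)$ for $2k<j<n$.
\end{enumerate}
By \eqref{eq:edges}, each $d\in I_{k,n}$ is represented by exactly one sorted pair $(u,w)$. We set $H_d=[u,w]$.

\begin{lemma}\label{lem:sort}
\begin{enumerate}
\item The sorted pair of $d$ has length $\ell(d)$, and $[u,w]=H_d$ for every pair $(u,w)$ of length $\ell(d)$ representing $d$.
\item Every $[u,w]$ is an $\A$-combination of the $H_d$ with $d\in I_{k,n}$ and $\ell(d)\le\ell(u)+\ell(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the pairs lexicographically by $u(1),\dots,u(n),w(1),\dots,w(n)$. Suppose $(u,w)$ is not sorted. We claim that some pair $(u',w')$ representing the same diagram satisfies one of the following.
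\begin{enumerate}
\item[(i)] It has the same length as $(u,w)$, comes earlier, and $[u,w]=[u',w']$.
\item[(ii)] It is shorter than $(u,w)$, and $[u,w]$ is an $\A$-combination of brackets of pairs shorter than $(u,w)$.
\end{enumerate}
We treat a failure of (a) or (b) for $u$; the formulas for $w$ follow by applying $\jmath$.

If $u(2i-1)>u(2i)$, then $[u,w]=q[us_{2i-1},w]$ by Lemma~\ref{lem:ek}(1), and (ii) holds.

If (a) holds and $u(2i+1)<u(2i-1)$, then $u=ts_{2i-1}s_{2i}$ with $\ell(t)=\ell(u)-2$. By Lemma~\ref{lem:ek}(2),
\[
[u,w]=H_tH_{2i+1}H_{2i}\,e_{(k)}H_{w^{-1}} .
\]
Take $(u',w')=(ts_{2i+1}s_{2i},w)$. This interchanges the $i$th and $(i+1)$st pairs of values of $u$.

If $u(j)>u(j+1)$ with $j>2k$, then
\[
[u,w]=H_{us_j}\,e_{(k)}H_jH_{w^{-1}} .
\]
Take $(u',w')=(us_j,ws_j)$.

In the last two cases $(u',w')$ comes earlier than $(u,w)$, and the displayed formula surrounds $e_{(k)}$ by words for $u'$ and $w'^{-1}$ with $\ell(u)+\ell(w)$ letters in all. If both words are reduced we have (i), and otherwise we have (ii). This proves the claim.

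Starting from a shortest pair for $d$, case (ii) never occurs, so finitely many steps of type (i) lead to the sorted pair. This proves (1). Part (2) follows by induction on the length and then on the order.
\end{proof}

\begin{remark}
The standard basis element of \cite{N14,CS22} is $H_{\omega_1}e_{(k)}H_{\omega_{(d)}}H_{\omega_2}$, for a particular factorization $d=\omega_1\de_k\omega_{(d)}\omega_2$ in which the three lengths add up to $\ell(d)$. By the minimality of $\ell(d)$, the product $\omega_{(d)}\omega_2$ is reduced. So this element is our $H_d$, by Lemma~\ref{lem:sort}(1).
\end{remark}

The next statement is due to Wenzl and Nguyen \cite{We12,N14}, and is quoted in \cite{CS22}. We include a proof. It uses the action on tensor space from \S\S\ref{sec:iQG}--\ref{sec:duality}, whose construction does not depend on the present section.

\begin{proposition}\label{prop:basis}
The elements $H_d$, $d\in I_n$, are a basis of $\B$.
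\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sort}(2), their span $M$ contains all brackets for all $k$. So $M$ contains $1$ and is stable under multiplication by the $H_j$ on both sides. To see that $M=\B$, we show that $e[u,w]\in M$. This is clear for $k=0$. For $k\ge1$ we use induction on the length, and may assume that $(u,w)$ is sorted.

If $\ell(s_ju)<\ell(u)$ for some $j\ne2$, then $e[u,w]=H_je[s_ju,w]\in M$. Otherwise, in the sequence $u(1),\dots,u(n)$ the value $1$ precedes $2$, and $3,\dots,n$ appear in order. As the pair is sorted, the value $1$ is in position $1$ or $2k+1$.
\begin{itemize}
\item If $u(1)=1$, then $H_u$ is $1$ or $H_2H_3\cdots H_j$. Since $e_{(k)}\in e\B$, the product $eH_ue_{(k)}$ is $\delta e_{(k)}$ or $zH_3\cdots H_je_{(k)}$.
\item If $u(2k+1)=1$, then $u(2k+2)=2$ and $H_u=(H_2\cdots H_{2k+1})(H_1\cdots H_{2k})$. This is $P_k$ plus shorter terms, and $eP_ke_{(k)}=e_{(k+1)}$.
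\end{itemize}
In both cases $e[u,w]\in M$.

A linear dependence among the $H_d$, with its derivation from (Q1)--(Q8), involves finitely many elements of $\Q(q,z)$. It therefore remains a nontrivial dependence after putting $z=q^m$, for all large $m$. Take such an $m\ge n$, and consider the action of type AI in Proposition~\ref{prop:action}. At $q=1$ the operators $H_j$ and $e$ become Brauer's operators for $s_j$ and $\de_1$. The word defining $H_d$ stacks to $d$ without closed loops, so $H_d$ becomes Brauer's operator for $d$. Its matrix entries are indexed by labellings of the $2n$ vertices by $1,\dots,m$. An entry is $1$ if the labelling is constant on each edge of $d$, and $0$ otherwise. A labelling that gives the edges of $d$ distinct labels is constant on the edges of no other diagram. Hence these operators are independent at $q=1$, and so over $\Q(q)$.
\end{proof}

\subsection{Canonical bases}
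Write $d'\prec d$ if $d'$ and $d$ lie in the same $I_{k,n}$ and $\ell(d')<\ell(d)$.

\begin{theorem}[{\cite[Theorems 3.10 and 3.11]{CS22}}]\label{thm:CB}
For each $d\in I_n$ there are unique bar-invariant elements
\[
C_d\in H_d+\sum_{d'\prec d}q^{-1}\Z[q^{-1}]\,H_{d'},\qquad
C^*_d\in H_d+\sum_{d'\prec d}q\Z[q]\,H_{d'} .
\]
Each of the families $\{C_d\}$ and $\{C_d^*\}$ is a basis of $\B_n(q,z)$.
\end{theorem}

\begin{proof}
Let $(u,w)$ be the sorted pair of $d$. By Lemma~\ref{lem:ek}(3), $\overline{H_d}=\overline{H_u}\,e_{(k)}\overline{H_{w^{-1}}}$. This is $[u,w]$ plus an $\A$-combination of brackets of shorter pairs, so Lemma~\ref{lem:sort} gives
\begin{equation}\label{eq:tri}
\overline{H_d}\in H_d+\sum_{d'\prec d}\A H_{d'} .
\end{equation}
We finish as in \cite[Lemma 24.2.1]{Lu94}. By induction on $\ell(d)$ we can write $\overline{H_d}-H_d=\sum_{d'\prec d}r_{d'}C_{d'}$ with $r_{d'}\in\A$. Applying the bar involution gives $\overline{r_{d'}}=-r_{d'}$. Thus $r_{d'}=p_{d'}-\overline{p_{d'}}$ with $p_{d'}\in q^{-1}\Z[q^{-1}]$, and $C_d=H_d+\sum p_{d'}C_{d'}$ is as required. If two such elements differed, then by \eqref{eq:tri} a longest term of the difference would have a nonzero bar-invariant coefficient in $q^{-1}\Z[q^{-1}]$, which is impossible. The $C_d$ are a basis by unitriangularity. For $C_d^*$, use $q\Z[q]$ throughout.
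\end{proof}

\begin{example}
For $n=4$, the diagram $d=s_1s_2\de_2=s_3s_2\de_2$ has $H_d=H_1H_2e_{(2)}=H_3H_2e_{(2)}$, and
\[
C_d=(H_1+q^{-1})(H_2+q^{-1})e_{(2)}-e_{(2)}=(H_1H_2+q^{-1}H_2+q^{-2})e_{(2)} .
\]
\end{example}

\section{$\imath$Quantum groups of types AI and AII}\label{sec:iQG}

\subsection{Tensor space}
Let $\U=\U_q(\mathfrak{sl}_N)$ over $\Q(q)$, with counit $\varepsilon$ and coproduct
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .
\]
Its natural module $\V$ has basis $v_1,\dots,v_N$, with
\[
E_iv_a=\delta_{a,i+1}v_i,\qquad F_iv_a=\delta_{a,i}v_{i+1},\qquad K_iv_a=q^{\delta_{a,i}-\delta_{a,i+1}}v_a .
\]
Define an operator $H$ on $\V^{\otimes2}$, written on the right, by
\begin{equation}\label{eq:H}
(v_a\otimes v_b)H=\begin{cases}
q\,v_a\otimes v_a&a=b,\\
v_b\otimes v_a&a>b,\\
v_b\otimes v_a+\xi\,v_a\otimes v_b&a<b.
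\end{cases}
\end{equation}
Let $H_j$ act on $\V^{\otimes n}$ as $H$ in the factors $j$ and $j+1$. These operators satisfy (Q1)--(Q3) and commute with $\U$ \cite{Jim86}.

Give $\V^{\otimes n}$ the bilinear form $(\,,)$ for which the monomial basis is orthonormal, and denote transposes by $t$. Then $H^t=H$. The $(-q^{-1})$-eigenspace $\Lambda$ of $H$ has the basis $v_a\wedge v_b=v_a\otimes v_b-q\,v_b\otimes v_a$, $a<b$.

\subsection{The two types}\label{ss:types}
We recall the subalgebras $\Ui\subset\U$, and the operators $e$ on $\V^{\otimes2}$ defined in \cite{CS22}. On $\V^{\otimes n}$, the operator $e$ acts in the first two factors. The parameters $\va_i$ are arbitrary nonzero elements of $\Q(q)$.

\smallskip
\noindent\emph{Type AI.} Here $N=m\ge2$, and we put $\lambda=q$. The algebra $\Ui=\Ui(\mathfrak{so}_m)$ is generated by $B_i=F_i+\va_iE_iK_i^{-1}$ for $1\le i<m$. With $\tau_a=\prod_{i<a}(-\va_i)$, set
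\[
(v_a\otimes v_b)e=\delta_{a,b}\sum_{j=1}^m\tau_a\tau_j^{-1}q^{m+1-2j}\,v_j\otimes v_j .
\]

\noindent\emph{Type AII.} Here $N=2m\ge2$, and we put $\lambda=-q^{-1}$. The algebra $\Ui=\Ui(\mathfrak{sp}_{2m})$ is generated by $E_j,F_j,K_j^{\pm1}$ for odd $j$ and $B_i=F_i+\va_iZ_iK_i^{-1}$ for even $i$. In terms of Lusztig's automorphisms $Z_i=T_{i-1}T_{i+1}(E_i)$, that is,
\[
Z_i=E_{i+1}E_{i-1}E_i-q^{-1}E_{i-1}E_iE_{i+1}-q^{-1}E_{i+1}E_iE_{i-1}+q^{-2}E_iE_{i-1}E_{i+1} .
\]
With $\kappa_a=\prod_{i<a}(-\va_{2i})$, set
\[
(v_{2a-1}\otimes v_{2a})e=-q^{-1}(v_{2a}\otimes v_{2a-1})e=\sum_{j=1}^m\kappa_a\kappa_j^{-1}q^{2m+1-3a-j}\,v_{2j-1}\wedge v_{2j},
\]
and let $e$ kill the other monomials.

\smallskip
In both types $\Ui$ is a right coideal: $\Delta(\Ui)\subset\Ui\otimes\U$ (\cite{Let99}, \cite[Proposition 5.2]{Ko14}).

\subsection{Normalizing the parameters}\label{ss:normal}
Call the parameters \emph{normalized} if all $\va_i=-q^{-1}$ in type AI, and all $\va_i=-q$ in type AII. Put
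\[
\omega=\sum_{a=1}^mq^{-a}\,v_a\otimes v_a\quad\text{(AI)},\qquad
\omega=\sum_{j=1}^mq^{-2j}\,v_{2j-1}\wedge v_{2j}\quad\text{(AII)}.
\]
Let $a^*=a$ in type AI, and let $a\mapsto a^*$ interchange $2j-1$ and $2j$ in type AII. For normalized parameters, both types then take the form
\begin{equation}\label{eq:omega}
\omega=\sum_{a=1}^N\pm\, q^{-a}\,v_{a^*}\otimes v_a,\qquad \omega H=\lambda\omega,\qquad xe=q^{N+1}(x,\omega)\,\omega .
\end{equation}
In particular $e^t=e$.

The general case is conjugate to this one. Over an algebraic closure of $\Q(q)$, choose $g=\operatorname{diag}(g_1,\dots,g_N)$ with $g_a^2=q^{-a}\tau_a^{-1}$ in type AI, and $g_{2a-1}g_{2a}=q^a\kappa_a^{-1}$ in type AII. Conjugation by $g^{\otimes n}$ fixes the $H_j$ and $K_i$, multiplies $E_i$ by $g_i/g_{i+1}$, and multiplies $F_i$ by the inverse scalar. Hence it carries the normalized generators of $\Ui$ to nonzero multiples of the general ones. It carries the normalized $e$ to $x\mapsto q^{N+1}((g\otimes g)^{-1}x,\omega)\,(g\otimes g)\omega$, which is the general $e$ of \S\ref{ss:types}. Relations and centralizers are compatible with conjugation and field extension. \emph{So we assume from now on that the parameters are normalized.}

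\begin{lemma}\label{lem:cupcap}
For $r\ge0$, the maps
\[
\V^{\otimes r}\to\V^{\otimes2}\otimes\V^{\otimes r},\ \ x\mapsto\omega\otimes x,
\qquad
\pi:\V^{\otimes2}\otimes\V^{\otimes r}\to\V^{\otimes r},\ \ y\otimes x\mapsto q^{N+1}(y,\omega)\,x
\]
are $\Ui$-linear. Hence so is their composite $e$.
\end{lemma}

\begin{proof}
By the coideal property, it suffices to check that $b\omega=\varepsilon(b)\omega$ and $(by,\omega)=\varepsilon(b)(y,\omega)$ for each generator $b$ and each $y\in\V^{\otimes 2}$.

In type AI, $B_i$ sends $v_i\mapsto v_{i+1}$ and $v_{i+1}\mapsto-v_i$, and kills the other $v_a$. So $\Delta B_i=B_i\otimes K_i^{-1}+1\otimes B_i$ is skew-symmetric on $\V^{\otimes2}$. It kills $\omega$, because
\[
B_i(v_i\otimes v_i)=q^{-1}v_{i+1}\otimes v_i+v_i\otimes v_{i+1}=-q^{-1}B_i(v_{i+1}\otimes v_{i+1}).
\]

In type AII we may work inside $\Lambda$, since the two eigenspaces of $H$ are orthogonal $\U$-submodules. On a wedge $v_a\wedge v_b$, the operator $E_i$ replaces an index $i+1$ by $i$, and $F_i$ does the reverse. The result is zero if the index is absent or would be repeated. Thus $E_i^t=F_i$ on $\Lambda$. For odd $j$, each term of $\omega$ is killed by $E_j,F_j$ and fixed by $K_j$, which settles these generators. For even $i$, it follows that only the first term of $Z_i$ contributes to $B_i\omega$, and only the last to $B_i^t\omega$:
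\begin{align*}
B_i\omega&=F_i\omega-qE_{i+1}E_{i-1}E_iK_i^{-1}\omega=(q^{-i}-q^2q^{-i-2})\,v_{i-1}\wedge v_{i+1}=0,\\
B_i^t\omega&=E_i\omega-q^{-1}K_i^{-1}F_{i+1}F_{i-1}F_i\omega=(q^{-i-2}-q^{-2}q^{-i})\,v_i\wedge v_{i+2}=0.\qedhere
\end{align*}
\end{proof}

\section{$\imath$Schur dualities}\label{sec:duality}

\subsection{The centralizer}
A superscript $\circ$ denotes the value at $q=1$, regarded over $\C$. Let $G\subset GL_N(\C)$ be the stabilizer of $\omega^\circ$, so that $G=O_m$ or $Sp_{2m}$, and let $\mathfrak g$ be its Lie algebra. We use the following classical facts (\cite{Br37}; see also \cite{GW09}).
\begin{enumerate}
\item[(C1)] The $\mathfrak g$-module $(\C^N)^{\otimes n}$ is semisimple. The centralizer of $G$ on it is generated by $\Sn_n$ and $e^\circ$ for $n\ge2$, and consists of scalars for $n=1$.
\item[(C2)] The $G$-invariants in $(\C^N)^{\otimes4}$ are spanned by the $\Sn_4$-orbit of $\omega^\circ\otimes\omega^\circ$.
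\end{enumerate}

At $q=1$, the $H_j$ become the transpositions $s_j$ and the $K_j$ become $1$. The remaining generators of $\Ui$ act on tensor space as Lie algebra generators of $\mathfrak g$. In type AI they are the matrices $\mathsf E_{i+1,i}-\mathsf E_{i,i+1}$, where $\mathsf E_{a,b}$ is a matrix unit. In type AII we have $Z_i^\circ=[E_{i+1}^\circ,[E_{i-1}^\circ,E_i^\circ]]$. Write $\mathfrak g=S^2(W_1\oplus\dots\oplus W_m)$ with $W_l=\langle v_{2l-1},v_{2l}\rangle$. The generators of odd index generate $\bigoplus_lS^2W_l$. The element $B_{2l}^\circ=\mathsf E_{2l+1,2l}+\mathsf E_{2l-1,2l+2}$ generates the simple module $W_lW_{l+1}$ over this subalgebra, and brackets of these modules give every $W_jW_l$.

Let $\varrho=\operatorname{diag}(-1,1,\dots,1)$ in type AI and $\varrho=1$ in type AII, acting diagonally on tensors. It commutes with the $H_j$ and with the maps of Lemma~\ref{lem:cupcap}. The group $G$ is generated by $\varrho$ and its identity component.

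\begin{lemma}\label{lem:cent}
Let $n\ge1$, and let $\mathcal E_n\subset\End(\V^{\otimes n})$ be the algebra generated by the $H_j$ and $e$, with $\mathcal E_1=\Q(q)$.
\begin{enumerate}
\item The joint centralizer of $\Ui$ and $\varrho$ is $\mathcal E_n$.
\item In type AII, and in type AI when $m$ is odd or $m>2n$, the algebra $\mathcal E_n$ and the image of $\Ui$ are each other's centralizers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ and $\mathcal T$ be mutually commuting sets of matrices over $\A$. Write $\mathcal S'$ for the centralizer and $\langle\mathcal T\rangle$ for the generated algebra. The rank of a matrix can only drop at $q=1$, so
\[
\dim_\C\langle\mathcal T^\circ\rangle\le\dim_{\Q(q)}\langle\mathcal T\rangle\le\dim_{\Q(q)}\mathcal S'\le\dim_\C(\mathcal S^\circ)' .
\]
Thus $(\mathcal S^\circ)'=\langle\mathcal T^\circ\rangle$ implies $\mathcal S'=\langle\mathcal T\rangle$. By Lemma~\ref{lem:cupcap}, it is therefore enough to prove each assertion at $q=1$.

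There (1) is (C1). For (2), we check that an endomorphism commuting with $SO_m$ commutes with $\varrho$. If $m$ is odd, then $-\varrho\in SO_m$. If $m>2n$, any given matrix entry omits some index $c$. Conjugation by $\varrho$ then has the same effect on this entry as conjugation by $\varrho\varrho_c\in SO_m$, where $\varrho_c$ changes the sign of $v_c$. So in all cases of (2), the centralizer of $\mathfrak g$ is generated by $\Sn_n$ and $e^\circ$. By semisimplicity, the centralizer of that algebra is in turn the algebra generated by $\mathfrak g$.
\end{proof}

\subsection{The action of the $q$-Brauer algebra}
Let $\B_n(\lambda,q^N)$ be the $\Q(q)$-algebra given by (Q1)--(Q8) with $(q,z)$ replaced by $(\lambda,q^N)$. Since $\lambda-\lambda^{-1}=\xi$, relation (Q1) is unchanged.

\begin{lemma}\label{lem:klein}
On $\V^{\otimes4}$ we have $X(e\otimes e)=e\otimes e=(e\otimes e)X$.
\end{lemma}

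\begin{proof}
Let $L\subset\V^{\otimes4}$ consist of the vectors fixed by $\varrho$ on which $\Ui$ acts through $\varepsilon$. It is stable under $H_1,H_2,H_3$, and it contains $\omega\otimes\omega$ by Lemma~\ref{lem:cupcap}. We claim that $H_1=H_3$ on $L$.

These operators commute and are diagonalizable. If they differ on $L$, they have a common eigenvector $y\in L$ with eigenvalues $q$ and $-q^{-1}$ in some order. Scale $y$ so that $y^\circ$ is defined and nonzero. Then $y^\circ$ is $G$-invariant and $y^\circ s_1s_3=-y^\circ$. But the Klein four-group containing $s_1s_3$ fixes $\omega^\circ\otimes\omega^\circ$ and is normal in $\Sn_4$, its nontrivial elements being $(12)(34)$, $(13)(24)$ and $(14)(23)$. By (C2) it fixes every $G$-invariant. This contradiction proves the claim.

Consequently $X=H_2H_3H_1^{-1}H_2^{-1}$ and $X^t=H_2^{-1}H_1^{-1}H_3H_2$ are the identity on $L$. So $(e\otimes e)X=e\otimes e=(e\otimes e)X^t$. Transposing the second equation finishes the proof.
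\end{proof}

\begin{proposition}\label{prop:action}
The operators $H_j$ and $e$ make $\V^{\otimes n}$ a right $\B_n(\lambda,q^N)$-module.
\end{proposition}

\begin{proof}
Relation (Q7) is clear. Relations (Q4) and (Q5) follow from \eqref{eq:omega}, the symmetry of $H$, and
\[
q^{N+1}(\omega,\omega)=\sum_{a=1}^Nq^{N+1-2a}=(q^N-q^{-N})/\xi .
\]
In the rest of the proof we write a monomial as the word formed by its indices.

\emph{Relation} (Q6). By Lemmas~\ref{lem:cupcap} and~\ref{lem:cent}(1), the map $x\mapsto\pi((\omega\otimes x)H_2)$ on $\V$ is a scalar. Evaluate it at $v_1$. For $a>1$, the operator $H_2$ sends $a^*\,a\,1$ to $a^*\,1\,a$, which $\pi$ kills. The term $a=1$ gives $q^{N+1}\cdot q\cdot q^{-2}=q^N$. Hence $eH_2e=q^Ne$.

\emph{Relation} (Q8). On $\V^{\otimes4}$ we have $eXe=e\otimes\Theta$, where $x\Theta=\pi((\omega\otimes x)X)$ for $x\in\V^{\otimes2}$. By Lemma~\ref{lem:klein}, it suffices to show that $\Theta$ is a multiple of $e$.

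By Lemmas~\ref{lem:cupcap} and~\ref{lem:cent}(1), $\Theta$ lies in $\mathcal E_2$, which is spanned by $1,H,e$. From $H_3X=XH_1$ we get $H\Theta=\lambda\Theta$. So $\Theta$ lies in $(H+\lambda^{-1})\mathcal E_2$, that is,
\[
\Theta=\alpha(H+\lambda^{-1})+\beta e\qquad\text{for some }\alpha,\beta\in\Q(q).
\]
In type AII with $m=1$, the symmetric operator $H+\lambda^{-1}$ has image $\Lambda=\Q(q)\omega$. It is then itself a multiple of $e$, and we are done.

In all other cases $1^*<N$, and the diagonal entry of $\Theta$ at $v_N\otimes v_1$ is $\alpha\lambda^{-1}$. This entry is zero, because $(a^*\,a\,N\,1)X$ contains no word ending in $N\,1$. Indeed, by \eqref{eq:H}, a word ending in $1$ occurs in $(a^*\,a\,N\,1)H_2H_3$ only if $a=1$, and it is then $1^*\,N\,1\,1$. The remaining factors $H_1^{-1}H_2^{-1}$ do not alter the last letter. The first of them sends this word to $N\,1^*\,1\,1$, and the second leaves its only letter $N$ in first place. Thus $\alpha=0$.
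\end{proof}

\begin{theorem}[{\cite[Theorems 4.6 and 5.4]{CS22}}]\label{thm:duality}
For all nonzero parameters $\va_i$, the formulas in \eqref{eq:H} and \S\ref{ss:types} define commuting actions
\begin{align*}
\Ui(\mathfrak{so}_m)&\curvearrowright\V^{\otimes n}\curvearrowleft\B_n(q,q^m)&&(N=m),\\
\Ui(\mathfrak{sp}_{2m})&\curvearrowright\V^{\otimes n}\curvearrowleft\B_n(-q^{-1},q^{2m})&&(N=2m).
\end{align*}
In the first line the images of the two algebras are each other's centralizers if $m$ is odd or $m-1\ge2n$. In the second line this holds for all $m$ and $n$.
\end{theorem}

\begin{proof}
By \S\ref{ss:normal} we may take the parameters to be normalized. The $q$-Brauer algebra acts by Proposition~\ref{prop:action}, and its image is $\mathcal E_n$. Now apply Lemma~\ref{lem:cent}.
\end{proof}

\begin{remark}
Semisimplicity was used only for the $\mathfrak g$-module $(\C^N)^{\otimes n}$. This matters when $m\le n-2$, since the algebra $\B_n(q,q^m)$ is then not semisimple \cite[Theorem A]{RSS22}.
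\end{remark}

\end{document}
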